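\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}[lemm]{Proposition}
\newtheorem*{clai}{Claim}

\def\RR{{\mathbb R}} \def\ZZ{{\mathbb Z}}
\def\cU{{\mathcal U}} \def\cC{{\mathcal C}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A short construction of generic diffeomorphisms\\ without attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bonatti, Li and Yang proved that every compact $3$-manifold carries a $C^1$-open set of diffeomorphisms in which, for each $r\geq1$, the $C^r$-generic element has finitely many quasi attractors and no attractor. We give an elementary proof, based on three explicit maps of a square. A single affine perturbation creates the required sources in all the $C^r$ topologies at once. On a connected manifold the quasi attractor is unique. We also recover the higher dimensional examples with neither attractors nor repellers.
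\end{abstract}

\section{Introduction}

It was long hoped, following Smale and Thom, that most orbits of a typical dynamical system would converge to finitely many attractors. Newhouse \cite{N} showed that finiteness can fail on a locally generic set. Bonatti, Li and Yang \cite{BLY} showed that existence can fail too. The purpose of this paper is to simplify their proof.

Let $f$ be a diffeomorphism of a closed manifold $M$. An \emph{attracting region} is a non-empty open set $U$ with $f(\overline U)\subset U$. The set $\bigcap_{n\geq0}f^n(\overline U)$ is an \emph{attractor} if any two of its points are joined by $\varepsilon$-pseudo orbits for every $\varepsilon>0$; this includes the transitive attractors. A \emph{quasi attractor} is a chain recurrence class which is the intersection of a sequence of attracting regions. Every attractor is a quasi attractor. \emph{Repellers} and \emph{quasi repellers} are the same objects for $f^{-1}$.

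\begin{theoremalph}\label{t.A}
Let $M$ be a closed connected $3$-manifold. There are a non-empty open set $\cU\subset\Diff^1(M)$ and a hyperbolic saddle fixed point $p_f$, depending continuously on $f\in\cU$, such that:
\begin{itemize}
\item for every $f\in\cU$, the chain recurrence class of $p_f$ is the only quasi attractor of $f$;
\item for every $1\leq r\leq\infty$ and every $f$ in a residual subset of $\cU\cap\Diff^r(M)$, the point $p_f$ is a limit of periodic sources and $f$ has no attractor.
\end{itemize}
\end{theoremalph}

Applied to each connected component, this gives the main theorem of \cite{BLY}, their Theorem A. Their Theorem B follows from the same construction.

\begin{theoremalph}\label{t.B}
Let $M$ be a closed manifold of dimension $d\geq4$. There is a non-empty open subset of $\Diff^1(M)$ on which the quasi attractors and the quasi repellers are the classes of finitely many hyperbolic saddles depending continuously on the map. For every $r\geq1$, its $C^r$-generic elements have neither attractors nor repellers.
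\end{theoremalph}

The proof in \cite{BLY} places a Plykin attractor on a normally hyperbolic disk of a solenoid map. Robust tangencies come from an argument of Asaoka \cite{As}. They are made quadratic and unfolded, and a theorem of Palis and Viana \cite{PV} provides the sources. The solid torus is then inserted in $M$ by means of Gibbons' diffeomorphism of $S^3$ \cite{Gi}, a derived from Anosov surgery and a gradient flow. Potrie \cite{Po} built other examples, whose $C^r$ theory relies on \cite{BD2} and \cite{PV}. Bonatti and Shinohara \cite{BS} removed both attractors and repellers in dimension $3$, in the $C^1$ topology.

Our proof of Theorem~\ref{t.A} uses only the classical facts listed in Section~\ref{ss.tools}. It has three steps.
\begin{itemize}
\item We follow the highest curve of a family under an affine horseshoe. For a single curve this gives the uniqueness of the quasi attractor, and for a folded family it gives a tangency.
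\item We close an almost periodic orbit near the tangency by one affine map. The characteristic polynomial of the inverse return derivative is close to $\zeta^3$, so the orbit is a source. No unfolding, linearization or renormalization is involved.
\item We make the map expand the volume outside the solid torus. This excludes other quasi attractors, whatever the dynamics there may be.
\end{itemize}

Several ideas are borrowed. The plan of prescribing the fibre maps of a solenoid with a fast base, so that an area expanding saddle has a robust tangency, is that of \cite{BLY}. So is the passage to higher dimensions. Our horseshoe is a blender of Bonatti and D\'\i az \cite{BD1}, and the fold is a case of their folding manifolds \cite{BD2}; we prove directly the little that we need. Blenders also appear in the examples of \cite{Po}. That tangencies produce sinks or sources is due to \cite{N,PV}, and rotating across a small angle to change the index of an orbit goes back to Ma\~n\'e \cite{Ma}. We do not treat the singular flows of \cite{BLY}.

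\subsection{Organization of the paper}
Section~\ref{s.prelim} recalls the tools and builds a map of the solid torus. Section~\ref{s.torus} studies its perturbations and contains the core of the argument. Section~\ref{s.global} deduces Theorems~\ref{t.A} and~\ref{t.B}.

\section{Notations and preliminaries}\label{s.prelim}

\subsection{Attracting regions and quasi attractors}

We write $C(p)$ for the chain recurrence class of $p$. A class which meets an attracting region is contained in it. The orbit of a hyperbolic source is a class by itself.

\begin{lemm}\label{l.conley}
Let $W$ be an attracting region, for instance $M$. Let $p$ be a fixed point which belongs to every attracting region contained in $W$. Then $C(p)$ is the only quasi attractor meeting $W$. If $p$ is a limit of periodic points outside $C(p)$, then no attractor meets $W$.
\end{lemm}

\begin{proof}
For $w\in W$ and small $\varepsilon$, the endpoints of the $\varepsilon$-pseudo orbits of positive length starting at $w$ form an attracting region $U_\varepsilon(w)\subset W$. This region contains $p$. Hence $C(p)=\bigcap_nU_{1/n}(p)$, which is a quasi attractor.

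An attracting region $U$ meeting $W$ contains $p$, since $U\cap W$ is an attracting region. So a quasi attractor meeting $W$ contains $p$ and equals $C(p)$. If $C(p)=\bigcap_nf^n(\overline U)$ is an attractor, it contains all the periodic points of $U$, hence all those close to $p$.
\end{proof}

\subsection{Classical tools}\label{ss.tools}

\emph{Hyperbolic sets} \cite[Chapters 6 and 18]{KH}. Suppose that the maximal invariant set in a compact set $R$ is hyperbolic and lies in $\Int R$. Then this remains true, with conjugate dynamics, after a $C^1$-small perturbation. Compact parts of the unstable manifold of a hyperbolic fixed point vary continuously in the $C^1$ topology. A hyperbolic set has a neighborhood in which, for each $\delta>0$, all sufficiently fine pseudo orbits are $\delta$-shadowed by orbits.

\medskip
\emph{Isotopies} \cite[Chapters 4 and 8]{Hi}. We use the isotopy extension theorem and the uniqueness of tubular neighborhoods. We also use the disk theorem: two systems of $n$ disjoint orientation preserving embeddings of a disk in a connected oriented surface differ by a compactly supported isotopy.

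\medskip
\emph{Moser's theorem} \cite{Mo}, in its compactly supported form. Suppose that two smooth positive densities on a connected manifold agree outside a compact set, and that their difference has integral zero. Then a compactly supported isotopy carries the first to the second.

\subsection{Three maps of the square}

Let $Q=[-8,8]^2$, with points $z=(x,y)$. Choose smooth maps $\psi_0,\psi_1\colon[-8,8]\to(-8,8)$ with positive derivative such that
$$\psi_0(y)=\tfrac32(y+1),\qquad \psi_1(y)=\tfrac32(y-1)\qquad\text{for }|y|\leq4.$$
Define
\begin{align*}
\varphi_0(x,y)&=\bigl(\tfrac34x,\ \psi_0(y)\bigr),\\
\varphi_1(x,y)&=\bigl(7+\tfrac1{16}x,\ \psi_1(y)\bigr),\\
\varphi_2(x,y)&=\bigl(-7-\tfrac1{16}y,\ \tfrac1{16}x+\cos y\bigr).
\end{align*}
These are orientation preserving embeddings of $Q$ in $\Int Q$. Their images are disjoint, as the first coordinates show. The first two will form the horseshoe. The third folds vertical segments.

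\subsection{Realization by a solenoid map}

Let $T=\RR/\ZZ\times Q$, with points $(t,z)$, be embedded in the standard unknotted way in a ball of the $3$-manifold $M$. For a large integer $N$ put
$$J=[-3/N,3/N],\qquad I_i=\{t:|Nt-i|\leq6/N\}\subset J\quad(i=0,1,2).$$

\begin{prop}\label{p.model}
There is $\alpha>0$ such that, for every large $N$, some smooth embedding $F\colon T\to\Int T$ has the following properties:
\begin{enumerate}
\item $F$ is isotopic to the inclusion inside the ball, so it extends to a diffeomorphism of $M$;
\item $F(t,z)=(Nt-i,\varphi_i(z))$ for $t\in I_i$ and $i=0,1,2$;
\item $DF$ maps the cone $|v_z|\leq\alpha|v_t|$ strictly into itself, and multiplies $v_t$ by at least $3/2$.
\end{enumerate}
\end{prop}

\begin{proof}
Call a smooth family of embeddings $\Phi_u\colon Q\to\Int Q$, $u\in\RR/4\ZZ$, \emph{admissible} if $\Phi_u,\dots,\Phi_{u+3}$ have disjoint images for every $u$. Given an orientation preserving diffeomorphism $e\colon\RR/\ZZ\to\RR/4\ZZ$, it defines an embedding
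$$F(t,z)=\bigl(e(t)\bmod1,\ \Phi_{e(t)}(z)\bigr).$$
The isotopy class of $F$ depends neither on $e$ nor on admissible deformations of $\Phi$.

Start with the usual solenoid: in complex notation, $\Phi^0_u(z)=4\omega+\omega^mz/10$, where $\omega=\exp(\sqrt{-1}\,\pi u/2)$ and $m\in\ZZ$. The image of the core of $T$ is a $(4,1)$ torus knot, which is trivial. By uniqueness of tubular neighborhoods, the embedding is isotopic to the inclusion up to a number of twists of the fibres. We choose $m$ so that this number is zero. This will give item 1.

The disk theorem gives a compactly supported isotopy $(h_s)_{s\in[0,1]}$ of $\Int Q$ with $h_0=\mathrm{id}$ and $h_1\circ\Phi^0_i=\varphi_i$ for $i=0,1,2$. Put
$$\Phi_u=h_{\chi(u)}\circ\Phi^0_{\beta(u)}.$$
Here $\chi\colon\RR\to[0,1]$ and $\beta-\mathrm{id}$ are smooth and $1$-periodic. We take $(\chi,\beta)=(1,0)$ near $u=0$, and $(\chi,\beta)=(0,u)$ when $u$ is at distance at least $0.1$ from $\ZZ$. Linear interpolation of $(\chi,\beta)$ is an admissible deformation of $\Phi^0$ to $\Phi$. Moreover $\Phi_u=\varphi_i$ for $u$ near $i=0,1,2$. Let $L$ bound $|\partial_u\Phi|$ and $\|D_z\Phi\|$, and set $\alpha=3L$.

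Let $E=[-0.1,2.1]\cup[2.9,3.1]\subset\RR/4\ZZ$. Its complement has length $1.6>3/2$. So for large $N$ we can choose $e$ with $e(0)=0$, with $e'=N$ on $e^{-1}(E)$, and with $e'\geq3/2$ everywhere. This gives item 2. Outside $E$ we have $\|D_z\Phi\|=1/10$, so $\|D_z\Phi\|\leq e'/2$ everywhere once $N\geq2L$. A vector of slope at most $\alpha$ is therefore sent to a vector of slope at most $L+\alpha/2<\alpha$.
\end{proof}

\section{The dynamics in the solid torus}\label{s.torus}

\subsection{The open set}

A \emph{u-curve} is a curve $t\mapsto(t,z(t))$ in $T$ of class $C^1$, defined on an interval of $\RR$, with $|z'|\leq\alpha$. It is \emph{full} if this interval is $J$. For a full curve $\gamma$ we write $z(0)=(x(\gamma),y(\gamma))$, and we call $y(\gamma)$ the \emph{height} of $\gamma$. Since $\alpha$ does not depend on $N$, we can fix $N$ so large that $z(t)$ and the $\varphi_i(z(t))$ vary by less than $1/20$ along every full curve.

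Consider the box
$$R=(I_0\cup I_1)\times[-8,8]\times[-4,4].$$
On its two components $F$ is affine, with derivatives $\operatorname{diag}(N,\frac34,\frac32)$ and $\operatorname{diag}(N,\frac1{16},\frac32)$ in the coordinates $(t,x,y)$. The image of each component crosses $R$ completely in the directions $t$ and $y$. So the maximal invariant set in $R$ is a linear horseshoe, contained in $\Int R$. It contains the fixed point $(0,0,-3)$, whose unstable manifold contains $J\times\{0\}\times[-\pi,\pi]$. At this point $DF$ multiplies all areas by at least $\frac34\cdot\frac32=\frac98$.

We measure vectors by the maximum norm. Let $e_x=(0,1,0)$ and
$$\cC^u=\{|v_x|\leq\max(|v_t|,|v_y|)\},\qquad\cC^s=\{|v_x|\geq\max(|v_t|,|v_y|)\}.$$
Fix a small open neighborhood $O$ of $R$ in $T$, with closure disjoint from $I_2\times Q$.

Let $G$ be any smooth diffeomorphism of $M$ extending $F$. If $\cU$ is a small enough $C^1$-neighborhood of $G$, every $f\in\cU$ has the following properties.
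\begin{itemize}
\item[(P1)] $f(T)\subset\Int T$. The image of a u-curve is a u-curve, and $f$ expands its parameter $t$ by at least $5/4$.
\item[(P2)] For a full curve $\gamma$ and $i\in\{0,1,2\}$, the image of the part of $\gamma$ over $I_i$ contains a unique full curve $f_{(i)}\gamma$. Its height is within $1/10$ of the second coordinate of $\varphi_i(x(\gamma),y(\gamma))$.
\item[(P3)] The maximal invariant set $K_f$ in $R$ is hyperbolic and transitive. It contains the continuation $p_f$ of $(0,0,-3)$. Near $p_f$ we have $\|\wedge^2Df^{-1}\|\leq9/10$ for the Euclidean norm.
\item[(P4)] For $w\in O$, the map $Df(w)$ preserves $\cC^u$ and the map $Df(w)^{-1}$ preserves $\cC^s$. Each expands the vectors of that cone by at least $5/4$.
\item[(P5)] $W^u(p_f)$ contains a $C^1$ surface $S_f$, which is the union of full curves $\gamma^s\colon t\mapsto(t,\sigma(t,s),s)$, $|s|\leq\pi$, with $|\sigma|\leq1$. For all $j\geq1$ we have $f^{-j}(S_f)\subset R$.
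\end{itemize}

\subsection{Statement of the result on the solid torus}

\begin{theo}\label{t.torus}
\begin{enumerate}
\item For every $f\in\cU$, every attracting region which meets $\Int T$ contains $p_f$.
\item For every $1\leq r\leq\infty$, the maps $f$ for which $p_f$ is a limit of hyperbolic periodic sources form a residual subset of $\cU\cap\Diff^r(M)$.
\end{enumerate}
\end{theo}

In the rest of this section $f\in\cU$ is fixed.

\subsection{Following the highest curve}

Let $(\gamma_0^s)$ be a continuous family of full curves, where $s$ runs over a compact interval or a single point. Assume that its maximal height $H_0$ lies in $[-2,2]$. Define inductively
$$i_n=\begin{cases}0&\text{if }H_n\leq0,\\1&\text{if }H_n>0,\end{cases}\qquad
\gamma^s_{n+1}=f_{(i_n)}\gamma^s_n,\qquad H_{n+1}=\max_s y(\gamma^s_{n+1}).$$
Let $w_n(s)$ be the point of $\gamma_n^s$ over $t=0$.

\begin{lemm}\label{l.highest}
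If $y(\gamma^s_n)=H_n$, then $y(\gamma_0^s)>H_0-1$, and $f^{-j}(w_n(s))\in R$ for $1\leq j\leq n$.
\end{lemm}

\begin{proof}
Suppose $|H_j|\leq2$, and write $\psi=\psi_{i_j}$. The choice of $i_j$ gives $|\psi(H_j)|\leq3/2$. Since $\psi$ is increasing, (P2) gives $|H_{j+1}-\psi(H_j)|<1/10$. By induction, $|H_j|\leq2$ for all $j$.

If $y(\gamma^s_j)\leq H_j-1$, then
$$y(\gamma^s_{j+1})\leq\psi(H_j-1)+\tfrac1{10}=\psi(H_j)-\tfrac32+\tfrac1{10}<H_{j+1}-1.$$
Thus a curve which falls one unit below the top never comes back. If $\gamma_n^s$ is highest, it follows that $y(\gamma^s_j)\in(H_j-1,H_j]\subset[-3,2]$ for every $j\leq n$. The part of $\gamma^s_j$ over $I_{i_j}$ then lies in $R$. For $j<n$ this part contains $f^{j-n}(w_n(s))$.
\end{proof}

\subsection{First step: every attracting region contains the saddle}

\begin{proof}[Proof of item 1 of Theorem~\ref{t.torus}]
An attracting region $U$ meeting $\Int T$ contains a short u-curve. By (P1) it contains a full curve $\gamma$, hence also $\gamma_0=f_{(2)}\gamma$. The height of $\gamma_0$ lies in $[-2,2]$ by (P2). Lemma~\ref{l.highest}, applied to this single curve, gives points of $\gamma_0$ which stay in $R$ for arbitrarily long times. By compactness, some point of $\gamma_0$ stays in $R$ forever. Its $\omega$-limit set lies in $K_f\cap U$. As $K_f$ is transitive, $K_f\subset\overline U$, and so $p_f\in K_f=f(K_f)\subset U$.
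\end{proof}

\subsection{Second step: a robust tangency}

\begin{prop}\label{p.tangency}
There are a point $q\in S_f\cap(I_2\times Q)$ and a unit vector $v\in T_qW^u(p_f)$ such that $f^j(q)\in R$ for all $j\neq0$, and the sequence $(Df^j(v))_{j\geq0}$ is bounded.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l.highest} to the family $\gamma^s_0=f_{(2)}\gamma^s$, $|s|\leq\pi$. By (P2) and (P5), the height of $\gamma_0^s$ is within $1/5$ of $\cos s$. So $H_0\in[0.8,1.2]$, and the curves $\gamma_0^{\pm\pi}$ are lower than $H_0-1$. For each $n$, the maximum $H_n$ is therefore attained at an interior parameter $s_n$.

We have $w_n(s)=f^{n+1}(\gamma^s(t_n(s)))$ for some $t_n(s)\in I_2$. The function $t_n$ is $C^1$, by (P1) and the implicit function theorem. So $w_n$ is a regular $C^1$ curve contained in $f^{n+1}(S_f)$ and in the fibre $t=0$. Its coordinate $y$ is maximal at $s_n$, hence its velocity there is a non-zero multiple of $e_x$.

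Let $q_n=f^{-n-1}(w_n(s_n))$. Let $v_n\in T_{q_n}S_f$ be a unit vector which $Df^{n+1}$ sends into $\RR e_x$. The lemma gives $f^j(q_n)\in R$ for $1\leq j\leq n$. By (P4), the norms of $Df^j(v_n)$ decrease for $1\leq j\leq n+1$. Any limit point $(q,v)$ of $(q_n,v_n)$ has the required properties, the negative iterates being given by (P5).
\end{proof}

\subsection{Third step: almost periodic orbits which are almost sources}

The coordinates of $T$ identify all tangent spaces with $\RR^3$.

\begin{prop}\label{p.segments}
There are orbit segments $z_k,f(z_k),\dots,z'_k=f^{n_k}(z_k)$ and rotations $\rho_k$ of $\RR^3$ such that:
\begin{enumerate}
\item $z_k\to q$, $z'_k\to q$, and $f^j(z_k)\in O$ for $0<j<n_k$;
\item the distance from $p_f$ to the $k$-th segment tends to $0$;
\item $\rho_k\to\mathrm{Id}$, and all the eigenvalues of $\rho_k\circ Df^{n_k}(z_k)$ have modulus larger than $1$.
\end{enumerate}
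\end{prop}

\begin{proof}
\emph{The segments.} The orbit of $q$ tends to $K_f$ in the future and to $p_f$ in the past. Fix $m$ such that $f^j(q)$ lies in the shadowing neighborhood of $K_f$ for $|j|\geq m$. Since $K_f$ is transitive, there are arbitrarily fine pseudo orbits of the following kind. They follow the orbit of $q$ from $f^m(q)$ for a while, travel inside $K_f$ to $p_f$, and rest at $p_f$ for $\nu$ steps. Then they follow the past orbit of $q$ up to $f^{-m}(q)$.

Shadow these pseudo orbits and add $m$ iterates at each end. This gives segments satisfying items 1 and 2. The number $\nu$ can be chosen after the rest of the pseudo orbit, and as large as we wish. So by (P3) we may assume that $n_k\to\infty$ and that the matrices $B_k=Df^{n_k}(z_k)^{-1}$ satisfy
\begin{equation}\label{e.area}
\|\wedge^2B_k\|\to0.
\end{equation}

\emph{The rotations.} At $z_k$ consider the line $\ell_k=B_k(\RR e_x)$. At $z'_k$ consider the plane $P_k$, image of the plane $v_x=0$ by $Df^{n_k-1}(f(z_k))$. By (P4), the unit vectors of $\ell_k$ have uniformly bounded forward iterates along the segment, and those of $P_k$ have uniformly bounded backward iterates. Also by (P4),
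\begin{equation}\label{e.plane}
P_k\subset\cC^u\qquad\text{and}\qquad\|B_k|_{P_k}\|\to0.
\end{equation}

The vectors at $q$ with bounded forward iterates form a subspace containing $v$. Its image by $Df$ meets the plane $v_x=0$ only at $0$, by (P4), so this subspace is $\RR v$. The vectors at $q$ with bounded backward iterates form a subspace containing $T_qW^u(p_f)$ and not containing $e_x$, so it is $T_qW^u(p_f)$. Passing to limits, we get
$$\ell_k\to\RR v\qquad\text{and}\qquad P_k\to T_qW^u(p_f).$$
Since $v\in T_qW^u(p_f)$, the angle between $\ell_k$ and $P_k$ tends to $0$. Hence there are rotations $\rho_k\to\mathrm{Id}$ with $\rho_k^{-1}(\ell_k)\subset P_k$.

\emph{The eigenvalues.} Let $X_k=B_k\rho_k^{-1}$ be the inverse of $\rho_k\circ Df^{n_k}(z_k)$. Let $\pi_k$ be the projection on $P_k$ along $e_x$. It is uniformly bounded, because $P_k\subset\cC^u$. Write
$$X_k=B_k(\mathrm{Id}-\pi_k)\rho_k^{-1}+B_k\pi_k\rho_k^{-1}.$$
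The first term takes its values in $\ell_k$ and vanishes on $\ell_k$, so its trace is zero. The second tends to $0$ by \eqref{e.plane}. Thus $\tr X_k\to0$. By \eqref{e.area} we also have $\tr\wedge^2X_k\to0$ and $(\det X_k)^2=\det\wedge^2X_k\to0$. The characteristic polynomial
$$\zeta^3-(\tr X_k)\zeta^2+(\tr\wedge^2X_k)\zeta-\det X_k$$
therefore tends to $\zeta^3$, and its roots tend to $0$. Discarding finitely many $k$ gives item 3.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.torus}}\label{ss.closing}

Let $\cU_n$ be the set of $f\in\cU$ having a hyperbolic periodic source at distance less than $1/n$ from $p_f$. It is $C^1$-open. It suffices to show that every $f\in\cU\cap\Diff^r(M)$ is a $C^r$-limit of elements of $\cU_n$.

The point $q$ lies in $\Int T\setminus\overline O$. Fix a smooth function $\theta$ which equals $1$ near $q$ and is supported in a small ball disjoint from $O$. Put
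$$A_k(w)=z_k+\rho_k(w-z'_k),\qquad\tau_k(w)=w+\theta(w)\bigl(A_k(w)-w\bigr),\qquad g_k=\tau_k\circ f.$$
The affine maps $A_k$ tend to the identity, and $\theta$ is fixed. So $\tau_k\to\mathrm{id}$ in the $C^\infty$ topology and $g_k\to f$ in the $C^r$ topology.

For large $k$, the map $\tau_k$ is the identity on $O$ and equals $A_k$ near $z'_k$. Hence $z_k$ is periodic for $g_k$, with return derivative $\rho_k\circ Df^{n_k}(z_k)$. By Proposition~\ref{p.segments} it is a hyperbolic source, and its orbit passes within $1/n$ of $p_{g_k}=p_f$. So $g_k\in\cU_n$.\qed

\section{From the solid torus to closed manifolds}\label{s.global}

\subsection{Expanding the volume outside the torus}

Fix a smooth volume $\mu$ on the connected $3$-manifold $M$ (a density, if $M$ is not orientable). Write $\Jac$ for the Jacobian with respect to $\mu$.

\begin{lemm}\label{l.volume}
Let $G$ be a smooth diffeomorphism with $G(T)\subset\Int T$. There is an isotopy supported outside $G(T)$ whose final map $\Psi$ has the following property: for $f=\Psi\circ G$ and every $w\in M$,
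\begin{equation}\label{e.volume}
f(w)\in\Int T\qquad\text{or}\qquad\Jac f(w)>1.
\end{equation}
If $o\notin T$ is a fixed point of $G$ with $\Jac G(o)>1$, the support may also avoid $o$.
\end{lemm}

\begin{proof}
Write $G_*\mu=a\mu$, so that $a(G(w))=1/\Jac G(w)$. Choose a smooth function $\chi\colon M\to[0,1]$ which equals $1$ near $G(T)$ and near $o$, and is supported in $\Int T\cup\{a<1\}$. For small $\varepsilon>0$, the positive function $b=(\chi+\varepsilon(1-\chi))a$ satisfies $b\leq a$ everywhere and $b<1$ outside $\Int T$. Add to $b$ a non-negative function supported in $\Int T\setminus G(T)$, so that $\int b\,d\mu=\int a\,d\mu$.

The manifold $M\setminus G(T)=G(M\setminus T)$ is connected, and remains so after removing $o$. Moser's theorem on it gives $\Psi$ with $\Psi_*(a\mu)=b\mu$. Then $\Jac f(w)=1/b(f(w))$, which proves \eqref{e.volume}.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t.A}}

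By Proposition~\ref{p.model} and Lemma~\ref{l.volume}, the map $F$ has an extension $G$ satisfying \eqref{e.volume}. This condition is $C^1$-open by compactness, so we may assume that it holds on all of $\cU$.

Let $U$ be an attracting region of $f\in\cU$. If $U$ missed $\Int T$, so would $f(U)$. Then \eqref{e.volume} would give $\mu(f(U))>\mu(U)$, which is impossible since $f(U)\subset U$. So $U$ meets $\Int T$, and it contains $p_f$ by Theorem~\ref{t.torus}. Lemma~\ref{l.conley} with $W=M$ shows that $C(p_f)$ is the only quasi attractor.

For $C^r$-generic $f\in\cU$, the point $p_f$ is a limit of sources, by Theorem~\ref{t.torus}. These lie outside $C(p_f)$, so the same lemma shows that $f$ has no attractor.\footnote{The proof also covers manifolds with boundary. Modify $G$ in a collar so that $\Jac G>1$ along $\partial M$, and let $\partial M$ play the role of $o$ in Lemma~\ref{l.volume}.}\qed

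\subsection{Higher dimensions: proof of Theorem~\ref{t.B}}

As in \cite{BLY}, we multiply by a strong contraction and insert the result in a gradient flow. Only here do we use the persistence of normally hyperbolic manifolds \cite[Theorem 4.1]{HPS}: a closed normally contracted invariant submanifold has, after a $C^1$-small perturbation, a $C^1$-close normally contracted continuation, which is the maximal invariant set in a fixed neighborhood.

Take $T\subset\RR^3\subset S^3=\RR^3\cup\{\infty\}$. Composing $\xi\mapsto\xi/2$ with a compactly supported isotopy of $\RR^3$, we obtain an extension of $F$. Lemma~\ref{l.volume} with $o=\infty$ turns it into a map $G$ with a neighborhood $\cU\subset\Diff^1(S^3)$ as in Theorem~\ref{t.A}. It comes with an isotopy $(G_s)$ from $G_0=G$ to $G_1(\xi)=\xi/2$, equal to $\xi/2$ outside a ball $B$ centered at $0$ and containing $T$ in its interior.

Fix $\lambda\in(0,1)$ smaller than the minimal expansion of $DG$ on $S^3$. Take a smooth function $\chi\colon[0,\infty)\to[0,1]$ equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. On $\RR^3\times\RR^{d-3}$ put
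$$\widehat G(\xi,\eta)=\bigl(G_{\chi(|\eta|)}(\xi),\ \lambda\eta\bigr).$$
Outside a compact set, $\widehat G$ is the linear contraction $A(\xi,\eta)=(\xi/2,\lambda\eta)$. The interior $W$ of $B\times\{|\eta|\leq1\}$ is an attracting region which every orbit enters.

\begin{clai}
Let $f$ be a diffeomorphism of a closed $d$-manifold which, in a chart, is $C^1$-close to $\widehat G$ near $\overline W$. Then $W$ contains exactly one quasi attractor, the class of a saddle $p_f$, and no quasi repeller. For $C^r$-generic such $f$, it contains no attractor.
\end{clai}

\begin{proof}
Extend $f|_W$ to an embedding $\tilde f$ of $S^3\times\{|\eta|\leq1\}$ in itself, close to $G\times\lambda\,\mathrm{Id}$. Its maximal invariant set is a normally contracted $C^1$ graph $\Sigma_f$ over $S^3$. Read in $S^3$, the map $\tilde f|_{\Sigma_f}$ belongs to $\cU$, and this defines $p_f$.

An attracting region $U\subset W$ of $f$ contains a non-empty compact invariant set. So $U\cap\Sigma_f$ is an attracting region of $\tilde f|_{\Sigma_f}$, and it contains $p_f$. By Lemma~\ref{l.conley}, $C(p_f)$ is the only quasi attractor in $W$. Every chain recurrence class in $W$ lies in $\Sigma_f$. A quasi repeller contains the strong stable manifolds of its points, and these are transverse to $\Sigma_f$. So $W$ contains no quasi repeller.

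Apply Proposition~\ref{p.segments} to $\tilde f|_{\Sigma_f}$. The segments lie over $T$, so they are orbits of $f$. View $\rho_k$ as a map $T_{z'_k}\Sigma_f\to T_{z_k}\Sigma_f$, and extend it by the identity on $\{0\}\times\RR^{d-3}$. These linear maps of $\RR^d$ tend to the identity, since $\Sigma_f$ is $C^1$. The formulas of Section~\ref{ss.closing}, used in $\RR^d$, give $C^r$-small perturbations $g$ of $f$ with a periodic orbit passing arbitrarily near $p_g$ and having three expanding eigenvalues.

This orbit lies in $\Sigma_g$, whose normal directions are contracted. So it is a hyperbolic source of $\tilde g|_{\Sigma_g}$, and this is a $C^1$-open property. Such an orbit is outside $C(p_g)$, because the points of a class are joined by pseudo orbits inside the class, hence inside $\Sigma_g$. Baire's theorem and Lemma~\ref{l.conley} conclude.
\end{proof}

Now take a Morse function on $M$ and a gradient-like flow with hyperbolic zeros, along which the function decreases. We choose the flow so that its time one map is $A$ in a chart at each local minimum, and $A^{-1}$ at each local maximum. Inside small disjoint attracting or repelling balls around these points, replace the map by rescaled copies of $\widehat G$ or $\widehat G^{-1}$. Each chain recurrence class of the new map either lies in a copy of $W$, or avoids the balls and is one of the remaining critical points. These points are hyperbolic saddles.

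The chain recurrent set is upper semicontinuous, and the saddles are isolated invariant sets. So for every $C^1$-close map $f$, each class lies in a copy of $W$ or consists of continuations of these saddles. A class of the second kind contains neither the unstable nor the stable manifolds of its points. It is therefore neither a quasi attractor nor a quasi repeller. The Claim, applied to $f$ at the minima and to $f^{-1}$ at the maxima, proves Theorem~\ref{t.B}.\qed

\end{document}
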